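\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\bbnu}{[\![\nu]\!]}
\newcommand{\Lie}{\mathcal{L}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\wh}{\widehat}
\newcommand{\ol}{\overline}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Id}{Id}
\DeclareMathOperator{\Exp}{Exp}

\begin{document}

\title{Invariant star products and quantum moment maps\\
without invariant connections}
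\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give necessary and sufficient conditions for a vector field to be an
inner derivation of an arbitrary differential star product on a
symplectic manifold. They reduce to those of Gutt and Rawnsley
\cite{GR} when the second order term of the product has at most three
derivatives in each argument, because such a product determines a
symplectic connection.

We show that three cannot be replaced by four: there is a Hamiltonian
flow which preserves a star product of that kind and preserves no linear
connection. We also construct a flow with a quantum moment map for a
star product whose characteristic class has no invariant representative.
\end{abstract}

\section{Introduction}

Gutt and Rawnsley \cite{GR} proved that a vector field $X$ preserving a
Fedosov star product $*_{\nabla,\Omega}$ is an inner derivation exactly
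when $i(X)(\omega-\Omega)$ is exact. They extended this to any star
product invariant under a compact group or, more generally, under a Lie
algebra which preserves a connection. An invariant connection is also the
standing hypothesis in the classification of invariant star products
\cite{BBG} and of star products with a quantum moment map \cite{RW}.

We consider here what happens without this hypothesis. The criterion
holds for every star product once a term linear in $\Lie_X\nabla$ is
added (Theorem~\ref{thm:general}), and this term disappears for a class
of products much larger than the natural ones
(Corollary~\ref{cor:three}). Our main results show that neither the
hypothesis nor the extra term is superfluous, even for the group $\R$.
An invariant star product can exist when there is no invariant connection
(Theorem~\ref{thm:noconn}), and the uncorrected criterion can fail for
every representative of the characteristic class
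(Theorem~\ref{thm:norep}).

\section{Differential star products}\label{sect:star}

Let $(M,\omega)$ be a symplectic manifold. Functions take values in
$\K=\R$ or $\C$. We put $i(X_u)\omega=du$ and
$\{u,v\}=X_uv=\Lambda^{ij}\partial_iu\,\partial_jv$. For a $1$-form
$\beta$, the vector field $\beta^\sharp$ is given by
$i(\beta^\sharp)\omega=\beta$. We write $m(u,v)=uv$ and
\[
(\ad E\ C)(u,v)=E(C(u,v))-C(Eu,v)-C(u,Ev).
\]

\begin{definition}
A \textbf{star product} is an associative $\K\bbnu$-bilinear product
$u*v=\sum_{r\ge0}\nu^rC_r(u,v)$ on $C^\infty(M)\bbnu$ with unit $1$,
where the $C_r$ are bidifferential operators, $C_0=m$ and
$C_1(u,v)-C_1(v,u)=\{u,v\}$. A derivation is \textbf{inner} if it is
$\frac1\nu\ad_*\mu$ for some $\mu\in C^\infty(M)\bbnu$. A
\textbf{quantum moment map} \cite{Xu} for a Lie algebra of vector fields
is a linear map $X\mapsto\mu_X$ such that $X=\frac1\nu\ad_*\mu_X$ and
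$\mu_{[X,Y]}=\frac1\nu(\mu_X*\mu_Y-\mu_Y*\mu_X)$.
\end{definition}

Let $*_{\nabla,\Omega}$ be the Fedosov product defined by a symplectic
connection $\nabla$ and a series $\Omega=\sum_{k\ge1}\nu^k\Omega_k$ of
closed $2$-forms. Any product equivalent to it has characteristic class
$\frac1\nu[\omega-\Omega]$. We use three standard facts
\cite{BCG,Fed,GR99}.
\begin{itemize}
\item[(a)] If two star products agree up to order $k$, their terms of
order $k+1$ differ by $(\ad E\ m)(u,v)+\rho(X_u,X_v)$, where $E$ is a
differential operator with $E1=0$ and $\rho$ is a closed $2$-form, which
is zero if $k=0$.
\item[(b)] The form $\Omega_k$ first enters $*_{\nabla,\Omega}$ at order
$k+1$, through the term $c\,\Omega_k(X_u,X_v)$ with $c$ a non-zero
constant. The terms of order $1$ and $2$ of $*_{\nabla,0}$ are
$\frac12\{u,v\}$ and $\frac18P^2_\nabla(u,v)$, where
$P^2_\nabla(u,v)=\Lambda^{ij}\Lambda^{kl}\nabla^2_{ik}u\,\nabla^2_{jl}v$.
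\item[(c)] A $\K\bbnu$-linear derivation of a star product is locally
$\frac1\nu\ad_*\lambda$, with $\lambda$ unique up to a locally constant
series. The $d\lambda$ thus define a series of closed $1$-forms on $M$,
which is exact if and only if the derivation is inner.
\end{itemize}

Given $\nabla$, a differential operator has a unique expression
$E=\sum_{k\ge0}\langle E^k,\nabla^k\cdot\rangle$ with $E^k$ a symmetric
contravariant $k$-tensor. We denote the vector field $E^1$ by $\pi(E)$.
The following normal form is obtained by the usual induction (compare
\cite{BBG,GR}).

\begin{proposition}\label{prop:normal}
Given a star product $*$ and a symplectic connection $\nabla$, there are
a unique $\Omega$ and a unique series of differential operators
$T=\Id+\sum_{r\ge1}\nu^rT_r$ such that $T_r1=0$, $\pi(T_r)=0$ and
\[
T(u*v)=Tu*_{\nabla,\Omega}Tv.
\]
\end{proposition}

\begin{proof}
Up to order $k$, the product $T^{-1}(Tu*_{\nabla,\Omega}Tv)$ involves only
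$T_1,\dots,T_k$ and $\Omega_1,\dots,\Omega_{k-1}$. By (b), its term of
order $k+1$ is an expression in these data plus
$-(\ad T_{k+1}\ m)(u,v)+c\,\Omega_k(X_u,X_v)$, where $\Omega_0=0$. If it
agrees with $*$ up to order $k$, (a) gives $T_{k+1}$ and $\Omega_k$ for
which it agrees up to order $k+1$. Separating symmetric and skewsymmetric
parts shows that $\Omega_k$ is unique and that $T_{k+1}$ is unique up to a
vector field, which is fixed by $\pi(T_{k+1})=0$.
\end{proof}

\section{Connections}\label{sect:conn}

Lichnerowicz \cite{Lic} attached a symplectic connection to each Vey star
product. Gutt and Rawnsley \cite{GR} did so whenever $C_1$ and $C_2$ have
order at most $1$ and $2$ respectively in each argument; a transversely
holomorphic version appears in \cite{LYY}. By using transposition with
respect to the Liouville measure, their argument can be carried one order
further. We shall see in Section~\ref{sect:examples} that no further
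order can be gained.

\begin{proposition}\label{prop:conn}
A star product whose term $C_2$ has order at most $3$ in each argument
determines a symplectic connection, naturally with respect to local
diffeomorphisms. In particular, every vector field which is a derivation
of the product preserves this connection.
\end{proposition}

\begin{proof}
Let $k$ be the order of $C_1$ in its first argument on a relatively
compact open set, and choose $v$ so that $A=C_1(\cdot,v)$ has order $k$
there. The term in $\nu^2$ of $(u*v)*v=u*(v*v)$ shows that $A^2$ has order
at most $\max(3,k)$. Hence $k\le1$, and
$C_1(u,v)=\frac12\{u,v\}+g(du,dv)$ for a symmetric tensor $g$.

Put $E_1u=\frac12\operatorname{div}g(du,\cdot)$, the divergence being
taken for the Liouville measure. Then $(\ad E_1\ m)(u,v)=g(du,dv)$, so the
product $\Exp(-\nu\ad E_1)\,*$ has terms
\[
C_1'=\tfrac12\{\,,\,\},\qquad
C_2'=C_2-\ad E_1\,\bigl(C_1-\tfrac12\ad E_1\ m\bigr).
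\]
The last term has order at most $2$ in each argument, since $\ad E_1$ is
applied to a biderivation.

Choose a symplectic connection $\nabla$. By (a) and (b), the symmetric
part of $C_2'-\frac18P^2_\nabla$ is $\ad E\ m$, with $E$ unique up to a
vector field. If $E$ has order $n\ge2$, then $\ad E\ m$ has order exactly
$n-1$ in each argument, so $n\le4$. An operator of order $4$ and its
transpose have the same principal symbol. Therefore $E-E^t$ has order at
most $3$, and its symbol $s(\nabla)$ of order $3$ is a tensor which
depends only on $*$ and $\nabla$.

The other symplectic connections are the $\nabla+S$ where
$\wh S^{jlp}=\Lambda^{ij}\Lambda^{kl}S^p_{ik}$ is an arbitrary real
symmetric tensor. Up to a symmetric biderivation,
$P^2_{\nabla+S}-P^2_\nabla$ equals
\[
-\wh S^{jlp}\bigl(\nabla^2_{jl}u\,\nabla_pv+\nabla_pu\,\nabla^2_{jl}v\bigr)
=-\tfrac13\bigl(\ad\langle\wh S,\nabla^3\cdot\rangle\ m\bigr)(u,v).
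\]
So $E$ changes by $\frac1{24}\langle\wh S,\nabla^3\cdot\rangle$ plus an
operator of order at most $2$, and
$s(\nabla+S)=s(\nabla)+\frac1{12}\wh S$. There is thus exactly one
symplectic connection for which the real part of $s$ vanishes.
\end{proof}

\section{Moment Maps for an arbitrary Star Product}\label{sect:general}

For Fedosov products, exactness of $i(X)(\omega-\Omega)$ was shown to be
sufficient for an invariant $X$ to be inner by Kravchenko \cite{Kra}, and
to be necessary in \cite{GR}. M\"uller-Bahns and Neumaier \cite{MN}
allowed other normalisations in Fedosov's construction. In all these cases
$X$ preserves $\nabla$. (For Poisson manifolds, under hypotheses on the
action, see \cite{ENST}.) We use the Cartan formula of \cite{GR,MN,Neu},
keeping the terms in $\Lie_X\nabla$; for related computations see
\cite{MN,LFG}.

We recall the notation for Fedosov's construction \cite{Fed}. Sections of
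the Weyl bundle are series in fibre variables $y$, of degree $1$, and in
$\nu$, of degree $2$. The map $\sigma$ sets $y=0$. The operator
$\delta=dx^k\wedge\partial_{y^k}$ has a homotopy $\delta^{-1}$ which raises
the degree by one and commutes with Lie derivatives, and
$h=\delta^{-1}\delta h+\sigma h$ for any section $h$. The Fedosov
connection is $D=\partial-\delta-\frac1\nu\ad r$, where $\partial$ is
induced by $\nabla$, $r$ has degree at least $3$ and $\delta^{-1}r=0$. In a
Darboux chart, $\partial=d-\frac1\nu\ad\ol\Gamma$ with $\ol\Gamma$
quadratic in $y$, and
\begin{equation}\label{eq:curv}
D=d-\tfrac1\nu\ad A,\qquad A=\omega_{ij}y^jdx^i+\ol\Gamma+r,\qquad
dA-\tfrac1{2\nu}[A,A]=\omega-\Omega.
\end{equation}
If $Qu$ is the flat section with $\sigma Qu=u$, then
$u*_{\nabla,\Omega}v=\sigma(Qu\circ Qv)$.

Replacing $\nabla$ by $\nabla+S$ adds to $\ol\Gamma$ a $1$-form $\ol S$
which is quadratic in $y$. For such a tensor $S$ and any series of
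$1$-forms $\beta$, define
\begin{equation}\label{eq:B}
h(\beta,S)=\sum_{k\ge0}\bigl(\delta^{-1}(D+\delta)\bigr)^k
\delta^{-1}(\beta+\ol S),\qquad
B(\beta,S)u=\tfrac1\nu\,\sigma[h(\beta,S),Qu].
\end{equation}
The sum converges because $\delta^{-1}(D+\delta)$ raises the degree. At
each order in $\nu$, $B(\beta,S)u$ is bidifferential in $(\beta,S)$ and
$u$. Modulo $\nu$, the part of $h$ which is linear in $y$ is $\beta_iy^i$,
so
\begin{equation}\label{eq:lead}
B(\beta,S)=\beta^\sharp+O(\nu).
\end{equation}

\begin{lemma}\label{lem:cartan}
Let $X$ be a symplectic vector field and $\lambda$ a series of functions
on an open set. Put $\beta=d\lambda-i(X)(\omega-\Omega)$. Then
\[
\tfrac1\nu\ad_{*_{\nabla,\Omega}}\lambda=X+B(\beta,\Lie_X\nabla).
\]
\end{lemma}

\begin{proof}
In a Darboux chart, $\Lie_X=d\,i(X)+i(X)\,d+\frac1\nu\ad k_X$ with $k_X$
quadratic in $y$. Put $t_X=i(X)A+k_X$. Then $\sigma t_X=0$, and on sections
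\begin{equation}\label{eq:cartan}
\Lie_X=i(X)D+\tfrac1\nu\ad t_X.
\end{equation}
Contracting the last equation of (\ref{eq:curv}) with $X$ gives
$Dt_X=\Lie_XA+dk_X-i(X)(\omega-\Omega)$. Since
$[\Lie_X,\partial]=-\frac1\nu\ad(dk_X+\Lie_X\ol\Gamma)$, we have
$dk_X+\Lie_X\ol\Gamma=\ol S$ for $S=\Lie_X\nabla$. Thus
\[
Dt_X=\ol S+\Lie_Xr-i(X)(\omega-\Omega).
\]
The section $h=Q\lambda-\lambda-t_X$ therefore satisfies $\sigma h=0$ and
$Dh=-\beta-\ol S-\Lie_Xr$. As $\delta^{-1}\Lie_Xr=0$, we get
\[
h=\delta^{-1}\delta h=\delta^{-1}(\beta+\ol S)+\delta^{-1}(D+\delta)h,
\]
so $h=h(\beta,S)$. By (\ref{eq:cartan}),
$\frac1\nu\sigma[t_X,Qu]=\sigma\Lie_XQu=Xu$, and the Lemma follows.
\end{proof}

Now let $*$ be any star product and $\nabla$ any symplectic connection,
and take $\Omega$ and $T$ from Proposition~\ref{prop:normal}. Write
$T=\Id+\sum_{k\ge2}\langle T^k,\nabla^k\cdot\rangle$ and set
\[
\dot T(S)=\frac{d}{d\varepsilon}\Big|_{\varepsilon=0}
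\sum_{k\ge2}\langle T^k,(\nabla+\varepsilon S)^k\cdot\rangle.
\]
We have $[X,T]=\sum_{k\ge2}\langle\Lie_XT^k,\nabla^k\cdot\rangle
+\dot T(\Lie_X\nabla)$, and hence
\begin{equation}\label{eq:pi}
\pi([X,T])=\pi\bigl(\dot T(\Lie_X\nabla)\bigr).
\end{equation}
By (\ref{eq:lead}), the map $\beta\mapsto\pi(B(\beta,0)\,T)$ is a series of
differential operators with leading term $\beta\mapsto\beta^\sharp$, so it
is invertible. The equation
\begin{equation}\label{eq:tau}
\pi\bigl(B(\beta,S)\,T+\dot T(S)\bigr)=0
\end{equation}
thus has a unique solution $\beta=\tau(S)$. Here $\tau=O(\nu)$ is a series
of linear differential operators which depends only on $*$ and $\nabla$.
We put $B(S)=B(\tau(S),S)$.

Suppose that a vector field $X$ is a derivation of $*$. Then $X$ is
symplectic and $TXT^{-1}$ is a derivation of $*_{\nabla,\Omega}$. Write the
closed form attached to it by (c) as $i(X)(\omega-\Omega)+\beta$.
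Lemma~\ref{lem:cartan} gives $TXT^{-1}=X+B(\beta,\Lie_X\nabla)$, that is
\[
B(\beta,\Lie_X\nabla)\,T+[X,T]=0.
\]
Applying $\pi$ and using (\ref{eq:pi}) we find $\beta=\tau(\Lie_X\nabla)$.
So $[T,X]=B(\Lie_X\nabla)T$, and $X$ is inner if and only if
$i(X)(\omega-\Omega)+\tau(\Lie_X\nabla)$ is exact. Conversely, if $X$ is
symplectic, $[T,X]=B(\Lie_X\nabla)T$ and this form equals $d\lambda$, then
Lemma~\ref{lem:cartan} gives
$\frac1\nu\ad_{*_{\nabla,\Omega}}\lambda=TXT^{-1}$. We have proved:

\begin{theorem}\label{thm:general}
Let $*$ be any star product and $\nabla$ any symplectic connection on
$(M,\omega)$, and define $\Omega$, $T$, $B$, $\tau$ by
Proposition~\ref{prop:normal}, (\ref{eq:B}) and (\ref{eq:tau}). A
symplectic vector field $X$ is an inner derivation of $*$ if and only if
$[T,X]=B(\Lie_X\nabla)\,T$ and there is a series of functions $\lambda_X$
with
\[
i(X)\omega-i(X)\Omega+\tau(\Lie_X\nabla)=d\lambda_X.
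\]
The first condition holds whenever $X$ is a derivation of $*$. When both
hold, $X=\frac1\nu\ad_*(T^{-1}\lambda_X)$.
\end{theorem}

By Lemma~\ref{lem:cartan}, a linear choice $X\mapsto T^{-1}\lambda_X$ on a
Lie algebra of such vector fields is a quantum moment map precisely when
$\lambda_{[X,Y]}=X\lambda_Y+B(\Lie_X\nabla)\lambda_Y$.

Taking for $\nabla$ the connection of Proposition~\ref{prop:conn}, we
obtain:

\begin{corollary}\label{cor:three}
A star product whose term $C_2$ has order at most $3$ in each argument
determines a triple $(\nabla,\Omega,T)$, and so a representative
$\frac1\nu(\omega-\Omega)$ of its characteristic class. A vector field $X$
is an inner derivation if and only if $\Lie_X\nabla=0$, $[X,T]=0$ and
$i(X)(\omega-\Omega)$ is exact.
\end{corollary}

\section{Invariance to first order in a parameter}\label{sect:first}

We now begin the construction of the examples. In this section we find a
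family of vector fields $Z_\varepsilon$ which preserves a star product
modulo $\varepsilon^2$. The source of the phenomenon is the identity
\begin{equation}\label{eq:key}
[\,2q\partial_q^3+3\partial_q^2,\ \log q\,]=6\partial_q^2+q^{-2}.
\end{equation}
The commutator of $\log q$ with a smooth vector field has at most a simple
pole, but an operator of higher order can produce a double pole and no
other singularity.

Let $U=\R^2\setminus\{(q,w):q\le0,\ |w|\le1\}$ and
\[
N=U\times\R^2\times K,\qquad \omega_N=dq\wedge dp+dw\wedge dp_w+\omega_K.
\]
We treat two choices of $K$ together.
\begin{itemize}
\item \textbf{Case I.} $K$ is a point, and we put $\ell=\wh\ell=0$.
\item \textbf{Case II.} $K=S^2\times S^2$ and $\omega_K=\omega_1-\omega_2$,
where $\omega_1,\omega_2$ are the area forms of the two round factors. Let
$\ell_1,\ell_2$ be the pull-backs of a Hamiltonian for the rotation of
$S^2$ about an axis, and $\ell=\ell_1-\ell_2$. Then $X_\ell$ rotates both
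factors simultaneously. It is tangent to the diagonal $\Delta$, on which
$\ell=0$. We give $K$ the Fedosov product defined by the Levi-Civita
connection and $\Omega=\nu\omega_1$. By Lemma~\ref{lem:cartan},
$X_\ell=\frac1\nu\ad\wh\ell$ with $\wh\ell=\ell-\nu\ell_1$.
\end{itemize}
Let $\star$ be the tensor product of the Moyal product on $U\times\R^2$
with the product on $K$, and write $\wh X_u=\frac1\nu\ad_\star u$. With our
conventions $X_p=\partial_q$ and $X_q=-\partial_p$. Left and right Moyal
multiplication by a function of $q$ alone are obtained by substituting
$q\mp\frac\nu2\partial_p$ for $q$; for a function of $p$ alone one
substitutes $p\pm\frac\nu2\partial_q$ for $p$.

On $N^+=\{q>0\}$ put
\[
F=q\log q-q+\ell/q,\qquad \wh F=q\log q-q+\wh\ell/q,
\]
so that
\begin{equation}\label{eq:XF}
X_F=-\log q\ \partial_p+q^{-2}\ell\,\partial_p+q^{-1}X_\ell.
\end{equation}
Choose a smooth function $\chi(w)$ equal to $0$ for $w\le-1$ and to $1$ for
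$w\ge1$. The manifold $N$ is the union of $N^+$ and $\{|w|>1\}$, so
$f=\chi'F$ and $\wh f=\chi'\wh F$ extend smoothly by zero to $N$. Let
\[
Z_\varepsilon=\partial_w+\varepsilon X_f
\]
be the Hamiltonian vector field of $p_w+\varepsilon f$.

Denote by $\cB$ the algebra generated by $q$, $\partial_q$, $\partial_p$
and the differential operators on $K$, and by $\cB[q^{-1}]$ the algebra
obtained by adjoining $q^{-1}$. The operator $\partial_p$ is central in
both.

\begin{lemma}\label{lem:log}
For each $Y\in\cB[q^{-1}]$ there is an $A\in\cB$ such that $q^{-2}A$,
$Aq^{-2}$ and $[A,\log q]-Y$ all belong to $\cB$.
\end{lemma}

\begin{proof}
Put $\theta=q\partial_q$. We have
$\partial_q^j=q^{-j}\theta(\theta-1)\cdots(\theta-j+1)$, so
$q^{-j}b(\theta)$ is in $\cB$ whenever the polynomial $b$ vanishes at
$0,\dots,j-1$. Modulo $\cB$, $Y$ is a finite sum of terms
$q^{-j}b(\theta)Y'$ where $j\ge1$ and $Y'$ involves only $\partial_p$ and
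operators on $K$. It is enough to treat one such term. By Hermite
interpolation there is a polynomial $a$ with
\[
a(i)=0\quad(-2\le i\le j+1),\qquad a'(i)=b(i)\quad(0\le i\le j-1),
\]
$i$ being an integer. Take $A=q^{-j}a(\theta)Y'$. Since
$[\theta,\log q]=1$, the three operators in the statement are
$q^{-j-2}a(\theta)Y'$, $q^{-j-2}a(\theta-2)Y'$ and
$q^{-j}(a'-b)(\theta)Y'$, and they lie in $\cB$.
\end{proof}

\begin{proposition}\label{prop:first}
There are series $V_0=\Id+O(\nu)$ and $V_1=O(\nu)$ of differential
operators on $N$ such that
\begin{equation}\label{eq:first}
(\partial_w+\varepsilon\wh X_{\wh f})(V_0+\varepsilon V_1)\equiv
(V_0+\varepsilon V_1)\,Z_\varepsilon\pmod{\varepsilon^2}.
\end{equation}
In Case I they can be taken even in $\nu$, with coefficients of $\nu^2$ of
order at most $5$.
\end{proposition}

\begin{proof}
On $N^+$ write $\wh X_{\wh F}=X_F+\sum_{k\ge1}\nu^kY_k$. In the expansion
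of $\wh X_{\wh F}$ in powers of $\partial_p$, the only term without
$\partial_p$ is $q^{-1}\wh X_{\wh\ell}=q^{-1}X_\ell$, and the only term
with a logarithm is $-\log q\,\partial_p$. Hence
$Y_k\in\partial_p\,\cB[q^{-1}]$.

We construct $V_0=\sum_k\nu^kA_k$, with $A_0=\Id$ and $A_k\in\cB$, so that
\begin{equation}\label{eq:regular}
V_0X_F-\wh X_{\wh F}V_0\in\nu\,\cB\bbnu.
\end{equation}
The coefficient of $\nu^k$ on the left is
$[A_k,X_F]-\sum_{j\ge1}Y_jA_{k-j}$. If $q^{-2}A_k$ and $A_kq^{-2}$ are in
$\cB$, then (\ref{eq:XF}) gives $[A_k,X_F]\equiv-[A_k,\log q]\,\partial_p$
modulo $\cB$. So Lemma~\ref{lem:log} provides the $A_k$ successively.

On $N^+$ set
\[
V_1=V_0X_{\chi F}-\wh X_{\chi\wh F}V_0.
\]
This vanishes for $w<-1$ and equals the series (\ref{eq:regular}) for
$w>1$. It therefore extends smoothly to $N$, and it commutes with
$\partial_w$ where $|w|>1$. Since $\partial_w$ commutes with $V_0$ and is a
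derivation of $\star$, we have
$[\partial_w,V_1]=V_0X_f-\wh X_{\wh f}V_0$ on all of $N$. This gives
(\ref{eq:first}).

In Case I, $Y_k=0$ for odd $k$ and $Y_2=\frac1{24}q^{-2}\partial_p^3$. We
take $A_k=0$ for odd $k$ and, by (\ref{eq:key}),
\[
A_2=-\tfrac1{24}(2q\partial_q^3+3\partial_q^2)\,\partial_p^2.
\]
The coefficient of $\nu^2$ in $V_1$ is $[A_2,X_{\chi F}]$ plus an operator
of order $3$.
\end{proof}

The next Lemma contains the obstructions to the invariance of classical
objects.

\begin{lemma}\label{lem:obstr}
\emph{(i)} In Case I, let $\Phi_0,\Phi_1$ be smooth functions on $N^+$ with
$Z_\varepsilon(\Phi_0+\varepsilon\Phi_1)\equiv0$ modulo $\varepsilon^2$.
Suppose that in the region $w<-1$ they extend smoothly across $q=0$. Then
$\Phi_1=O(\log q)$ as $q\to0$ along the line $w=2$, $p=p_w=0$.

\emph{(ii)} In Case II, let $\gamma_0,\gamma_1$ be closed $2$-forms on $N$
with $\Lie_{Z_\varepsilon}(\gamma_0+\varepsilon\gamma_1)\equiv0$ modulo
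$\varepsilon^2$. Then $\int_\Delta\gamma_0=0$.
\end{lemma}

\begin{proof}
(i) The function $\Phi_0$ does not depend on $w$, so it is smooth up to
$q=0$ for all $w$. Hence $\partial_w\Phi_1=-X_f\Phi_0=O(\log q)$, and we
integrate from $w=-2$ to $w=2$.

(ii) On $N^+$ both $\gamma_0$ and $\gamma_1+\Lie_{X_{\chi F}}\gamma_0$ are
invariant under $\partial_w$. Comparing $w=-2$ with $w=2$ shows that
$\Lie_{X_F}\gamma_0=d\,i(X_F)\gamma_0$ stays bounded as $q\to0$ on $w=2$.
Consider the submanifold $\R\times\Delta$ given by $w=2$, $p=p_w=0$, and
let $\alpha,\alpha'$ be the pull-backs to it of $i(\partial_p)\gamma_0$ and
$i(X_\ell)\gamma_0$. They are smooth across $q=0$. By (\ref{eq:XF}), the
pull-back of $d\,i(X_F)\gamma_0$ is
\[
d\bigl(-\log q\ \alpha+q^{-1}\alpha'\bigr)
=-q^{-2}\,dq\wedge\alpha'+O(q^{-1}).
\]
So $\alpha'$ pulls back to zero on $\{0\}\times\Delta$. Now $X_\ell$ is
tangent to this surface and vanishes at only two of its points. Hence
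$\gamma_0$ pulls back to zero on it.
\end{proof}

\section{From first order to exact invariance}\label{sect:exact}

We now build a single complete vector field whose invariants are governed
by $Z_\varepsilon$ modulo $\varepsilon^2$. Its shape is borrowed from the
derivation $x^3\partial_s+y^3\partial_t+z^3\partial_u+(xyz)^2\partial_v$
associated with Roberts' counterexample to Hilbert's fourteenth problem
\cite{Rob}, with $Z_\varepsilon$ in the place of $\partial_v$.

Let $M=\mathbb{T}^7\times\R^{35}\times N$, with
\[
\omega=\sum_{i=1}^7\bigl(d\varphi_i\wedge dJ_i+da_i\wedge db_i
+dz_i\wedge dx_i\bigr)+\omega_N,
\]
where the $\varphi_i$ are the angles on the torus $\mathbb{T}^7$. We extend
$\star$ to $M$ by the Moyal product in the new variables. It is the
Fedosov product of the product connection, with $\Omega=0$ in Case I and
$\Omega=\nu\omega_1$ in Case II.

Choose a proper smooth function $\varrho\colon N\to[1,\infty)$ and a
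compactly supported smooth function $\psi$ on $\R$ equal to $1$ near $0$.
Put $\kappa=x_2x_3\cdots x_7$ and
\[
H^0=\sum_{i=1}^7(x_iJ_i+x_i^2b_i),\qquad
G=\kappa\,\psi(|x|^2\varrho)\,(p_w+x_1f),\qquad H=H^0+G.
\]
Define $\wh G$ and $\wh H$ in the same way, with $\wh f$ in place of $f$.
Our vector field is
\[
X=X_H=X^0+X^1,\qquad X^0=X_{H^0},\quad X^1=X_G.
\]
Along its integral curves $x$, $J$ and $b$ are constant. The component in
$N$ follows the flow of $G(x,\cdot)$, which has compact support for each
$x$, and $\varphi$, $a$, $z$ are then found by integration. So $X$ is
\textbf{complete}.

Write $\xi_i=\partial_{z_i}$, $\eta_i=-\partial_{J_i}$ and
$G_i=\partial G/\partial x_i$. The factor $\psi(|x|^2\varrho)$ equals $1$
on a neighbourhood of $\{x=0\}$, and there
\begin{equation}\label{eq:X}
X^0=\sum_i\bigl(x_i\partial_{\varphi_i}+x_i^2\partial_{a_i}
+(J_i+2x_ib_i)\xi_i\bigr),\qquad
X^1=\kappa Z_{x_1}+\sum_iG_i\,\xi_i.
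\end{equation}

The operators $x_i,a_i,\xi_i,\eta_i$ commute with each other and with the
algebra $\cD(N)$ of differential operators on $N$. They generate a
polynomial algebra $\cA=\cD(N)[x,a,\xi,\eta]$. We grade it by giving
\textbf{weight} $0$ to $\cD(N)$, weight $1$ to $x_i$, weight $2$ to $\xi_i$
and weight $-2$ to $a_i$ and $\eta_i$. On $\cA$ we have
\begin{equation}\label{eq:koszul}
[X^0,\cdot\,]=\sum_i\Bigl(x_i^2\frac{\partial}{\partial a_i}
+\xi_i\frac{\partial}{\partial\eta_i}\Bigr).
\end{equation}

\begin{lemma}\label{lem:weight}
An element $Y\in\cA$ of weight $d\ge8$ can be written $Y=[X^0,A]$, where
$A\in\cA$ has weight $d-4$ and, as a differential operator, has order at
most that of $Y$.
\end{lemma}

\begin{proof}
Put $c_i=x_i^2$. Then $\cA$ is the direct sum, over the subsets $I$ of
$\{1,\dots,7\}$, of the spaces
$\bigl(\prod_{i\in I}x_i\bigr)\cD(N)\otimes\R[c,\xi,a,\eta]$. The operator
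(\ref{eq:koszul}) acts only on the last factor. It is the raising operator
for the action of $\mathfrak{sl}_2$ in which each pair $(c_i,a_i)$ and
$(\xi_i,\eta_i)$ spans a standard representation. The
$\mathfrak{sl}_2$-weight $n$ of a monomial is its degree in $(c,\xi)$ minus
its degree in $(a,\eta)$, and its weight in $\cA$ is $|I|+2n$. So $d\ge8$
forces $n\ge1$. In a finite dimensional representation, every vector of
positive weight is in the image of the raising operator. We apply this to
the polynomials of fixed degree in $(c,a)$ and of fixed degree in
$(\xi,\eta)$. Since the latter degree is preserved, the order does not
increase.
\end{proof}

Call a differential operator on $M$ \textbf{flat} if it is invariant under
translations in $z$ and its coefficients vanish to infinite order along
$\{x=0\}$.

\begin{lemma}\label{lem:flat}
A flat operator $Y$ can be written $Y=[X,A]$, where $A$ is flat and has
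order at most that of $Y$.
\end{lemma}

\begin{proof}
Let $\phi_t$ be the flow of $X$. Where $x\ne0$, the function
$\vartheta=|x|^{-2}\sum_ia_i$ satisfies $X\vartheta=1$. Regard operators of
bounded order as sections of a vector bundle and put, at a point $\zeta$
with $x\ne0$,
\[
A_\zeta=\int_{-\vartheta(\zeta)}^0(\phi_t^*Y)_\zeta\,dt.
\]
Then $(\phi_s^*A)_\zeta$ is the same integral with upper limit $s$, so
$[X,A]=Y$. Also $A$ is invariant under translations in $z$.

Let $\zeta$ vary in a compact set, let $x\to0$, and let
$|t|\le|\vartheta(\zeta)|=O(|x|^{-2})$. Then $\kappa t=O(|x|^4)$. The
component of $\zeta$ in $N$ moves by the flow of $Z_{x_1}$ for the short
time $\kappa t$, so it stays in a compact set, on which (\ref{eq:X}) is
valid for small $x$. The coordinates $a_i$ change by $tx_i^2=O(1)$, the
angles by $tx_i$, and the $z_i$ by $t$ times a smooth function of
$(\kappa t,\zeta)$. Thus $\phi_t(\zeta)$ stays in a compact set modulo
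translations in $z$. Moreover each derivative of $\phi_t$ at $\zeta$ is
bounded by a power of $|x|^{-1}$. The same holds for the inverse of its
Jacobian matrix, which is symplectic, and for the derivatives of
$\vartheta$. Since $\phi_t$ preserves $x$ and $Y$ is flat, each derivative
of each coefficient of $A$ is $O(|x|^k)$ for all $k$. So $A$ extends by
zero to a flat operator on $M$.
\end{proof}

\begin{proposition}\label{prop:exact}
There is a star product $*$ on $M$, equivalent to $\star$, for which $X$
is an inner derivation. In Case I it can be chosen with
$C_1=\frac12\{\,,\,\}$ and with $C_2$ of order at most $4$ in each
argument.
\end{proposition}

\begin{proof}
We shall conjugate $\wh X_{\wh H}$ to $X$. Write $\wh X^1=\wh X_{\wh G}$.
The Moyal formula gives
$\wh X_{H^0}=X^0+\frac{\nu^2}4\sum_i\xi_i^2\partial_{a_i}$. The operator
$E=\frac{\nu^2}4\sum_i\xi_i\eta_i\partial_{a_i}$ satisfies
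$[X^0,E]=\frac{\nu^2}4\sum_i\xi_i^2\partial_{a_i}$, and it commutes with
this expression and with $\wh X^1$. Hence
\begin{equation}\label{eq:conj}
\Exp(E)\,\wh X_{\wh H}\,\Exp(-E)=X^0+\wh X^1.
\end{equation}
We look for a series $A=\Id+O(\nu)$ with $\cE(A)=0$, where
\[
\cE(A)=(X^0+\wh X^1)A-AX=[X^0,A]+\cR(A),\qquad
\cR(A)=\wh X^1A-AX^1.
\]

We first solve this equation formally along $\{x=0\}$. Near that set,
$\wh X^1$ is computed from $\kappa(p_w+x_1\wh f)$ by substituting
$x\pm\frac\nu2\xi$ for $x$ in the left and right multiplications. So $X^1$
and $\wh X^1$ are given there by elements of $\cA\bbnu$ which do not
involve $a$ or $\eta$ and whose terms all have weight at least $6$. Thus
$\cR$ raises weights by at least $6$. Modulo the $\xi_i$ we have
\[
X^1\equiv\kappa Z_{x_1},\qquad
\wh X^1\equiv\kappa(\partial_w+x_1\wh X_{\wh f}).
\]
Start with $A^{(0)}=V_0+x_1V_1$, which commutes with $X^0$. By
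(\ref{eq:first}), grouping monomials,
\[
\cE(A^{(0)})=\cR(A^{(0)})=x_1^2Y_0+\sum_{i=1}^7\xi_iY_i,
\]
where $Y_0,\dots,Y_7\in\nu\,\cD(N)[x,\xi]\bbnu$ have weights at least $4$.
Put $A^{(1)}=-a_1Y_0-\sum_i\eta_iY_i$. It has weights at least $2$, and
$[X^0,A^{(1)}]=-\cR(A^{(0)})$. If $j\ge1$ and $A^{(j)}\in\nu\cA\bbnu$ has
weights at least $2j$, then $\cR(A^{(j)})$ has weights at least
$2j+6\ge8$. Lemma~\ref{lem:weight} gives $A^{(j+1)}\in\nu\cA\bbnu$, of
weights at least $2j+2$, with $[X^0,A^{(j+1)}]=-\cR(A^{(j)})$. For every
$j$ we then have
\begin{equation}\label{eq:partial}
\cE(A^{(0)}+\dots+A^{(j)})=\cR(A^{(j)}).
\end{equation}

We must check that the orders stay bounded as $j$ grows. Denote the
coefficient of $\nu^k$ by a subscript $k$. Then
\[
\cR(A)_k=[X^1,A_k]+\sum_{l=1}^k\wh X^1_lA_{k-l}.
\]
Choose integers $n_k$ successively so that $A^{(0)}_k$ has order at most
$n_k$ and $\wh X^1_l$ has order at most $n_k-n_{k-l}$ for $1\le l\le k$.
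Since $X^1$ is a vector field, induction on $j$ shows that $A^{(j)}_k$ has
order at most $n_k$ for all $j$. A monomial in $A^{(j)}_k$ thus contains at
most $n_k$ factors $\xi_i$, so its degree in $x$ is at least $2j-2n_k$.
Therefore $\sum_jA^{(j)}_k$ is a formal power series in $x$ whose
coefficients are operators of order at most $n_k$. By Borel's lemma it is
the Taylor series along $\{x=0\}$ of an operator $A_k$ on $M$, of order at
most $n_k$ and invariant under translations in $z$. We take $A_0=\Id$. By
(\ref{eq:partial}), all the coefficients of $\cE(A)$ are flat, and the
coefficient of $\nu^0$ is zero.

Suppose now that $\cE(A)=\nu^kY+O(\nu^{k+1})$. By Lemma~\ref{lem:flat},
$Y=[X,A']$ with $A'$ flat. Replacing $A$ by $A-\nu^kA'$ removes the term in
$\nu^k$ and leaves the later ones flat. Doing so for $k=1,2,\dots$ we
obtain $\cE(A)=0$.

By (\ref{eq:conj}), $W=\Exp(-E)A$ satisfies $\wh X_{\wh H}W=WX$. The series
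$W1=1+O(\nu)$ is killed by the derivation $\wh X_{\wh H}$. Composing $W$
with left $\star$-multiplication by the $\star$-inverse of $W1$, we may
assume $W1=1$. Then
\[
u*v=W^{-1}(Wu\star Wv)
\]
is a star product, and $X=\frac1\nu\ad_*(W^{-1}\wh H)$.

In Case I all the series of operators can be taken even in $\nu$, so only
even $k$ and $l$ occur above. As $\wh X^1_2$ has order $3$, we can take
$n_0=0$ and $n_2=5$. The flat correction to $A_2$ then has order at most
$5$ too. So $W=\Id+\nu^2W_2+\cdots$ with $W_2$ of order at most $5$, and
$C_2$ differs from the Moyal term by $-\ad W_2\ m$, which has order at most
$4$ in each argument.
\end{proof}

\section{Moment Maps for an invariant Star Product with no invariant
connection}\label{sect:examples}

By Fedosov's construction, an action which preserves a connection
preserves a star product. The converse holds for Vey products \cite{Lic}
and for natural products \cite{GR}, and it is sometimes stated for all
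differential products (see \cite[\S2.1]{Ham}). Tang \cite{Tan} pointed out
that the absence of an invariant connection is not enough to exclude
general invariant products by these arguments, and he excluded them by a
direct computation for one action. The invariant products of Duval,
El~Gradechi and Ovsienko \cite{DEO} need no invariant connection, but they
are not bidifferential. We show now that the converse is false for
differential products.

For $x\in\R^7$, let $j_x\colon N\to M$ be the embedding with this value of
$x$ and with $\varphi=J=a=b=z=0$. The torus $\mathbb{T}^7$ acts on $M$ by
translating $\varphi$, and it preserves $X$.

\begin{lemma}\label{lem:restrict}
Let $N'\subset N$ be open, and let $\gamma$ be a differential form of any
degree, defined near the part of $\{x=0\}$ lying over $N'$ and invariant
under $X$ and $\mathbb{T}^7$. Write
$j_{(\varepsilon,0,\dots,0)}^*\gamma=\gamma_0+\varepsilon\gamma_1
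+O(\varepsilon^2)$. Then, on $N'$,
\[
\Lie_{Z_\varepsilon}(\gamma_0+\varepsilon\gamma_1)\equiv0
\pmod{\varepsilon^2}.
\]
\end{lemma}

\begin{proof}
We work with Taylor series in $x$ whose coefficients are forms on $N'$. Let
$\mathfrak m$ be the ideal generated by the $x_i$ and $\mathfrak c$ the
ideal generated by the $x_i^2$. Then $\mathfrak m^8\subset\mathfrak c$,
$\kappa\in\mathfrak m^6$ and $G_i\in\mathfrak m^5$. For any
$\mathbb{T}^7$-invariant form $\beta$, (\ref{eq:X}) gives
\begin{equation}\label{eq:restrict}
j_x^*\Lie_X\beta\equiv\kappa\,\Lie_{Z_{x_1}}j_x^*\beta
+\sum_i\bigl(G_i\,j_x^*\Lie_{\xi_i}\beta
+d_NG_i\wedge j_x^*\,i(\xi_i)\beta\bigr)\pmod{\mathfrak c}.
\end{equation}
In particular $j_x^*\Lie_X\beta\in\mathfrak c+\mathfrak m^5$.

Since $[X,\eta_i]=\xi_i$ and $\Lie_X\gamma=0$, we have
\[
\Lie_{\xi_i}\gamma=\Lie_X(\Lie_{\eta_i}\gamma),\qquad
i(\xi_i)\gamma=\Lie_X(i(\eta_i)\gamma).
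\]
The pull-backs of these two forms are therefore in
$\mathfrak c+\mathfrak m^5$. So for $\beta=\gamma$ the sum in
(\ref{eq:restrict}) lies in $\mathfrak c+\mathfrak m^{10}=\mathfrak c$, and
hence $\kappa\,\Lie_{Z_{x_1}}j_x^*\gamma\in\mathfrak c$. The coefficients of
the monomials $\kappa$ and $x_1\kappa$ in this series must then vanish,
which is the assertion.
\end{proof}

Consider Case I, and suppose that $X$ preserves a linear connection
$\nabla$ on $M$. After averaging, $\nabla$ is also invariant under
$\mathbb{T}^7$. On $\{q>0\}$ put
\[
g=p+x_1\chi(w)\log q.
\]
We have $Z_{x_1}g=0$, so $Xg=0$ near $\{x=0\}$. The function
$\Phi=(\nabla dg)(X_g,X_g)$ is thus invariant there under $X$ and
$\mathbb{T}^7$. By Lemma~\ref{lem:restrict} with $N'=N^+$, its coefficients
$\Phi_0,\Phi_1$ satisfy $Z_\varepsilon(\Phi_0+\varepsilon\Phi_1)\equiv0$.
For $w<-1$ we have $g=p$, so they extend smoothly across $q=0$. By
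Lemma~\ref{lem:obstr}(i), $\Phi_1=O(\log q)$ along $w=2$, $p=p_w=0$.

On the other hand, for $w>1$,
\[
dg=dp+\frac{x_1}q\,dq+\log q\ dx_1,\qquad
X_g=\partial_q-\frac{x_1}q\,\partial_p+\log q\ \partial_{z_1}.
\]
In terms of the Christoffel symbols $\Gamma$ of $\nabla$, which are smooth
on $M$,
\[
\Phi=-\frac{x_1}{q^2}-dg\bigl(\Gamma(X_g,X_g)\bigr).
\]
Differentiating in $x_1$ at $x=0$ gives
$\Phi_1=-q^{-2}+O(q^{-1}\log^2q)$, a contradiction. Together with
Proposition~\ref{prop:exact}, this proves:

\begin{theorem}\label{thm:noconn}
There are a connected symplectic manifold of dimension $46$, a complete
Hamiltonian vector field $X$ and a star product $*$ on it such that
\begin{itemize}
\item $C_1=\frac12\{\,,\,\}$ and $C_2$ has order at most $4$ in each
argument;
\item $X$ is an inner derivation of $*$, so its flow preserves $*$ and has
a quantum moment map;
\item $X$ preserves no linear connection.
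\end{itemize}
In particular, the bound $3$ in Proposition~\ref{prop:conn} is optimal.
\end{theorem}

Consider finally Case II, and let $\gamma$ be a closed $2$-form on $M$ with
$\Lie_X\gamma=0$. Averaging over $\mathbb{T}^7$ does not change its
cohomology class. Lemmas~\ref{lem:restrict} and~\ref{lem:obstr}(ii) then
give $\int_\Delta\gamma=0$. But the product of
Proposition~\ref{prop:exact} has characteristic class
$\frac1\nu[\omega-\nu\omega_1]$, whose integral over $\Delta$ is
$-\int_{S^2}\omega_1\ne0$. Hence:

\begin{theorem}\label{thm:norep}
There are a connected symplectic manifold of dimension $50$, a complete
Hamiltonian vector field $X$ and a star product $*$ on it such that $X$ is
an inner derivation of $*$, while no representative
$\frac1\nu(\omega-\Omega)$ of the characteristic class of $*$ is invariant
under $X$. Thus, for every representative,
\[
i(X)\omega-i(X)\Omega
\]
fails to be exact, and even to be closed.
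\end{theorem}

So the criterion of \cite{GR} for compact groups does not extend to the
group $\R$, and no choice of $\nabla$ or $\Omega$ removes the term
$\tau(\Lie_X\nabla)$ from Theorem~\ref{thm:general} in general.

\begin{remark}
We have not tried to make the dimensions small. We do not know whether the
order of $C_2$ in Theorem~\ref{thm:norep} can also be brought down to $4$,
nor whether such examples exist on compact manifolds or for transitive
actions.
\end{remark}

\begin{thebibliography}{99}

\bibitem{BBG} M.~Bertelson, P.~Bieliavsky and S.~Gutt, Parametrizing
equivalence classes of invariant star products, \textit{Lett. Math. Phys.}
46 (1998) 339--345.

\bibitem{BCG} M.~Bertelson, M.~Cahen and S.~Gutt, Equivalence of star
products, \textit{Class. Quantum Grav.} 14 (1997) A93--A107.

\bibitem{DEO} C.~Duval, A.~M.~El~Gradechi and V.~Ovsienko, Projectively and
conformally invariant star-products, arXiv:math/0301052.

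\bibitem{ENST} C.~Esposito, R.~Nest, J.~Schnitzer and B.~Tsygan,
Quantization of the momentum map via $\mathfrak g$-adapted formalities,
arXiv:2502.18295.

\bibitem{Fed} B.~V.~Fedosov, A simple geometrical construction of
deformation quantization, \textit{J. Diff. Geom.} 40 (1994) 213--238.

\bibitem{GR99} S.~Gutt and J.~Rawnsley, Equivalence of star products on a
symplectic manifold: an introduction to Deligne's \v Cech cohomology
classes, \textit{J. Geom. Phys.} 29 (1999) 347--392.

\bibitem{GR} S.~Gutt and J.~Rawnsley, Natural star products on symplectic
manifolds and quantum moment maps, \textit{Lett. Math. Phys.} 66 (2003)
123--139.

\bibitem{Ham} K.~Hamachi, Differentiability of quantum moment maps,
arXiv:math/0210044.

\bibitem{Kra} O.~Kravchenko, Deformation quantization of symplectic
fibrations, \textit{Compositio Math.} 123 (2000) 131--165.

\bibitem{LFG} L.~La~Fuente-Gravy, The formal moment map geometry of the
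space of symplectic connections, arXiv:2106.13608.

\bibitem{LYY} N.~C.~Leung, Y.~Yau and Z.~Ye, Deformation quantization of
coisotropic A-branes, arXiv:2611.20760.

\bibitem{Lic} A.~Lichnerowicz, D\'eformations d'alg\`ebres associ\'ees \`a
une vari\'et\'e symplectique (les $*_\nu$-produits), \textit{Ann. Inst.
Fourier} 32 (1982) 157--209.

\bibitem{MN} M.~F.~M\"uller-Bahns and N.~Neumaier, Some remarks on
$\mathfrak g$-invariant Fedosov star products and quantum momentum
mappings, \textit{J. Geom. Phys.} 50 (2004) 257--272.

\bibitem{Neu} N.~Neumaier, Local $\nu$-Euler derivations and Deligne's
characteristic class of Fedosov star products and star products of special
type, arXiv:math/9905176.

\bibitem{RW} T.~Reichert and S.~Waldmann, Classification of equivariant
star products on symplectic manifolds, arXiv:1507.00146.

\bibitem{Rob} P.~Roberts, An infinitely generated symbolic blow-up in a
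power series ring and a new counterexample to Hilbert's fourteenth problem,
\textit{J. Algebra} 132 (1990) 461--473.

\bibitem{Tan} X.~Tang, A counter example of invariant deformation
quantization, arXiv:math/0411626.

\bibitem{Xu} P.~Xu, Fedosov $*$-products and quantum momentum maps,
\textit{Commun. Math. Phys.} 197 (1998) 167--197.

\end{thebibliography}

\end{document}
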